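\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathbb H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Orthogonal convergence via the Schwarz--Pick lemma]{Orthogonal convergence in simply connected domains via the Schwarz--Pick lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci, Contreras, D\'{\i}az-Madrigal and Gaussier characterized, by means of horocycles and hyperbolic distance, the sequences in a simply connected domain whose preimages under a Riemann map converge orthogonally to a point of the unit circle. We give a short proof of their theorem, which consists of three applications of the Schwarz--Pick lemma. It also yields Betsakos' theorem on the slope of semigroups, with the rate of convergence.
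\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\D$ be the unit disc and $\Ha:=\{z\in\C:\Re z>0\}$. Points $\zeta_n\in\D$ converge {\sl orthogonally} to $\sigma\in\partial\D$ if the numbers $1-\overline\sigma\zeta_n$ tend to $0$ and so do their arguments. The same term is used for curves. Since a Riemann map $f:\D\to\Delta$ is rarely known explicitly, one is led to ask:

\medbreak
{\sl How can the orthogonal convergence of $\{f^{-1}(z_n)\}$ be read off from the position of the points $z_n$ in $\Delta$?}
\medbreak

The question comes from the slope problem for semigroups of holomorphic self-maps of $\D$. In that setting D.~Betsakos \cite[Theorem 2]{Bet} proved that $f^{-1}(w+it)$ converges orthogonally as $t\to+\infty$, for each $w\in\Delta$, provided that $\Delta$ is invariant under upward translations and $\partial\Delta$ lies in a downward vertical semistrip. A general answer was found by F.~Bracci, M.~D.~Contreras, S.~D\'{\i}az-Madrigal and H.~Gaussier \cite{BCDG}.

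To state it, let $U\subsetneq\C$ be a simply connected domain with hyperbolic distance $k_U$, let $z_0\in U$, and let $\underline y$ be a prime end of $U$. Take the Riemann map $F:\D\to U$ which sends $0$ to $z_0$ and $1$ to $\underline y$. The {\sl horocycles} at $\underline y$ are the sets
\[
E^U_{z_0}(\underline y,R):=F\big(\{\zeta\in\D:|1-\zeta|^2<R(1-|\zeta|^2)\}\big),\qquad R>0.
\]
By a {\sl ray to $\underline y$} we mean a hyperbolic geodesic $\gamma:[0,+\infty)\to U$ which tends to $\underline y$ in the Carath\'eodory topology, that is, $F^{-1}(\gamma(t))\to1$ as $t\to+\infty$.

\begin{theorem}[{\cite[Theorem 1.1]{BCDG}}]\label{Thm:main}
Let $f$ be a Riemann map from $\D$ onto a simply connected domain $\Delta\subsetneq\C$, and suppose that $\{z_n\}\subset\Delta$ does not accumulate at any point of $\Delta$. The sequence $\{f^{-1}(z_n)\}$ converges orthogonally to some $\sigma\in\partial\D$ if and only if, for some simply connected domain $U\subsetneq\C$, some $z_0\in U$, some prime end $\underline y$ of $U$ and some $R>0$,
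\begin{enumerate}
\item $E^U_{z_0}(\underline y,R)\subset\Delta\subseteq U$,
\item $k_U(z_n,\gamma([0,+\infty)))\to0$ for every ray $\gamma$ to $\underline y$.
\end{enumerate}
In this case, every such ray lies in $\Delta$ for large $t$, and $f^{-1}(\gamma(t))$ converges orthogonally to the same point $\sigma$.
\end{theorem}

Every proof we know of starts by reducing to the case $\Ha+a\subset\Delta\subset\Ha$. In \cite{BCDG} this case is handled in five steps, which locate the geodesics of $\Delta$ joining distant real points. K.~Zarvalis \cite{Z} extended the theorem to other angles using harmonic measure, after splitting the prime ends of $\Delta$ into two arcs. A third, and quicker, way is to quote the classical criterion of Carath\'eodory and Valiron \cite{Car,Val}, by which such a domain has a finite non-zero angular derivative at infinity (see \cite[Section 5]{CZ} for a recent study of internally tangent domains). That criterion rests on the Julia--Wolff--Carath\'eodory theorem, which is then what supplies the preservation of angles.

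The proof given here uses none of these tools. We compare the hyperbolic distance from $z$ to the integer $n$ in the three domains $\Ha+a\subset\Delta\subset\Ha$ and let $n\to\infty$. This produces at once the point $\sigma$ and a conformal map $g:\Delta\to\Ha$ with
\[
\Re z-a\le\Re g(z)\le\Re z\qquad(\Re z>a).
\]
So $g(z)-z$ has bounded real part, and one more use of the Schwarz--Pick lemma gives $g(z)/z\to1$ as $\Re z\to+\infty$.

The ingredients are classical, and we do not claim the existence of the angular derivative as new. The passage to the limit is the one in Julia's lemma \cite{Jul}. Subtracting a linear term before applying Schwarz's lemma is the idea of Landau and Valiron \cite{LV}. The simplification comes from taking Julia's limit for {\sl both} inclusions simultaneously. In the classical argument the linear term is defined by an infimum, and the remainder is estimated in each Stolz angle from auxiliary points where that infimum is almost attained. Here the linear term is $z$ itself, and a single inequality at a fixed base point controls the remainder on the whole half-plane.

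Section \ref{prelim} fixes the notation, Section \ref{theproof} contains the proof, and in Section \ref{semigroups} we return to Betsakos' theorem.

\section{Geodesics and horocycles in simply connected domains}\label{prelim}

The background recalled here can be found in \cite{BCD}. For a simply connected domain $\Omega\subsetneq\C$ it is convenient to replace $k_\Omega$ by the conformal invariant $q_\Omega:=1-\tanh^2k_\Omega$. Thus
\begin{equation}\label{Eq:q}
q_\D(\zeta,\eta)=\frac{(1-|\zeta|^2)(1-|\eta|^2)}{|1-\overline\eta\zeta|^2},\qquad
q_\Ha(z,w)=\frac{4\Re z\,\Re w}{|z+\overline w|^2}.
\end{equation}
The Schwarz--Pick lemma states that every holomorphic map $G:\Omega\to\Omega'$ between two such domains satisfies
\begin{equation}\label{Eq:SP}
q_\Omega(z,w)\le q_{\Omega'}(G(z),G(w))\qquad(z,w\in\Omega).
\end{equation}

Given $U,z_0,\underline y$ and $F$ as in the Introduction, consider the conformal map
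\begin{equation}\label{Eq:chi}
\chi:=\frac{1+F^{-1}}{1-F^{-1}}:U\to\Ha.
\end{equation}
Since $\Re\frac{1+\zeta}{1-\zeta}=\frac{1-|\zeta|^2}{|1-\zeta|^2}$, it sends $E^U_{z_0}(\underline y,R)$ onto $\Ha+1/R$. The rays to $\underline y$ correspond under $\chi$ to the horizontal half-lines $[x,+\infty)+ib$, with $x>0$ and $b\in\R$. In this coordinate, Condition (2) has a plain meaning.

\begin{lemma}\label{Lem:ray}
Let $L=[x,+\infty)+ib$, where $x>0$ and $b\in\R$, and let $\{w_n\}\subset\Ha$ have no accumulation point on $L$. Then $k_\Ha(w_n,L)\to0$ if and only if
\begin{equation}\label{Eq:radial}
w_n\to\infty\quad\text{and}\quad\arg w_n\to0.
\end{equation}
\end{lemma}

\begin{proof}
Both conditions are invariant under vertical translations, so let $b=0$. As $k_\Ha(w,t)=k_\Ha(w/t,1)$ for $t>0$, the first condition says that $w_n/t_n\to1$ for suitable $t_n\ge x$. This implies \eqref{Eq:radial}, because a finite accumulation point of $\{t_n\}$ would be an accumulation point of $\{w_n\}$ on $L$. For the converse, take $t_n=\max\{x,|w_n|\}$.
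\end{proof}

\section{Proof of Theorem \ref{Thm:main}}\label{theproof}

All the work is in the next statement.

\begin{proposition}\label{Prop:main}
Let $a>0$, let $\Delta$ be a domain with $\Ha+a\subset\Delta\subset\Ha$, and let $\varphi:\Delta\to\D$ be a biholomorphism. Then there are $\sigma\in\partial\D$ and $c\in(0,+\infty)$ such that
\[
\lim_{\Re z\to+\infty}z\,\big(1-\overline\sigma\varphi(z)\big)=2c.
\]
\end{proposition}

\begin{proof}
Let $z\in\Ha+a$ and let $n>a$ be an integer. Applying \eqref{Eq:SP} to the two inclusions, we get
\[
q_\Ha(z-a,n-a)\le q_\D(\varphi(z),\varphi(n))\le q_\Ha(z,n).
\]
Multiply by $n/4$ and put $c_n:=\frac n4(1-|\varphi(n)|^2)$. By \eqref{Eq:q},
\[
\frac{n(n-a)}{|z+n-2a|^2}\,(\Re z-a)\le
c_n\,\frac{1-|\varphi(z)|^2}{|1-\overline{\varphi(n)}\varphi(z)|^2}
\le\frac{n^2}{|z+n|^2}\,\Re z.
\]
Along a subsequence, independent of $z$, we have $\varphi(n)\to\sigma\in\overline\D$ and $c_n\to c\in[0,+\infty]$. In the limit,
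\begin{equation}\label{Eq:squeeze}
\Re z-a\le c\,\frac{1-|\varphi(z)|^2}{|1-\overline\sigma\varphi(z)|^2}\le\Re z\qquad(z\in\Ha+a).
\end{equation}
Hence $0<c<+\infty$, and $|\sigma|=1$ because $1-|\varphi(n)|^2=4c_n/n$. The middle term of \eqref{Eq:squeeze} is therefore the real part of
\[
g(z):=c\,\frac{1+\overline\sigma\varphi(z)}{1-\overline\sigma\varphi(z)}.
\]

By \eqref{Eq:squeeze}, the function $u(w):=g(w+a)-w+1$ satisfies $1\le\Re u\le a+1$ on $\Ha$. In particular it maps $\Ha$ into $\Ha$, and \eqref{Eq:SP} gives
\[
\frac{4\Re w}{|w+1|^2}=q_\Ha(w,1)\le q_\Ha(u(w),u(1))\le\frac{4(a+1)^2}{|u(w)+\overline{u(1)}|^2}.
\]
Thus $|u(w)+\overline{u(1)}|\le(a+1)|w+1|/\sqrt{\Re w}$, so $u(w)/w\to0$ as $\Re w\to+\infty$. It follows that, as $\Re z\to+\infty$, we have $g(z)/z\to1$ and
\[
z\,\big(1-\overline\sigma\varphi(z)\big)=\frac{2cz}{g(z)+c}\to2c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
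Assume (1) and (2). Let $\chi$ be as in \eqref{Eq:chi}, and put $a:=1/R$ and $w_n:=\chi(z_n)$. By (1), $\Ha+a\subset\chi(\Delta)\subset\Ha$. The sequence $\{w_n\}$ has no accumulation point in $\chi(\Delta)$, hence none on $L=[a+1,+\infty)$. By (2) and Lemma \ref{Lem:ray} it satisfies \eqref{Eq:radial}, and so $\Re w_n\to+\infty$. Proposition \ref{Prop:main}, applied to $\varphi=f^{-1}\circ\chi^{-1}:\chi(\Delta)\to\D$, provides $\sigma\in\partial\D$ and $c>0$ with
\[
w_n\big(1-\overline\sigma f^{-1}(z_n)\big)\to2c.
\]
In view of \eqref{Eq:radial}, $\{f^{-1}(z_n)\}$ converges orthogonally to $\sigma$. If $\gamma$ is any ray to $\underline y$, then $\chi(\gamma(t))$ tends to $\infty$ along a horizontal half-line. Hence it eventually lies in $\Ha+a\subset\chi(\Delta)$, and the same argument, with the same $\sigma$, applies to $\chi(\gamma(t))$ in place of $w_n$.

Now assume that $\{f^{-1}(z_n)\}$ converges orthogonally to $\sigma$. Take $U=\Delta$, $z_0=f(0)$, $R=1$, and let $\underline y$ be the prime end which corresponds to $\sigma$ under $f$. Then (1) is trivial. Here $F(\zeta)=f(\sigma\zeta)$, so the points
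\[
w_n:=\chi(z_n)=\frac{2}{1-\overline\sigma f^{-1}(z_n)}-1
\]
satisfy \eqref{Eq:radial}, and Lemma \ref{Lem:ray} gives (2) for every ray.
\end{proof}

\begin{remark}
The proof shows that it suffices to check (2) for one ray contained in $\Delta$, or for one arbitrary ray if $\{z_n\}$ does not accumulate in $U$. Without some such restriction a single ray is not enough, so the words ``any geodesic'' in \cite[Theorem 1.1]{BCDG} must be read as ``every geodesic''. Indeed, let $U=\Ha$, $\Delta=\Ha+1$, $f^{-1}(z)=2/z-1$ and $z_n=1+(1+i)/n$. Then $k_\Ha(z_n,[1,+\infty))\to0$ and $f^{-1}(z_n)\to1$, but $\arg(1-f^{-1}(z_n))\to\pi/4$.
\end{remark}

\section{An application to semigroups}\label{semigroups}

Let $(\phi_t)$ be a non-elliptic continuous semigroup of holomorphic self-maps of $\D$. All its orbits tend to a point $\tau\in\partial\D$, the Denjoy--Wolff point, and its K\"onigs function $h:\D\to\C$ is univalent and satisfies $h\circ\phi_t=h+it$ for $t\ge0$ (see \cite{BCD}). Proposition \ref{Prop:main} gives Betsakos' theorem in the following form.

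\begin{corollary}
Suppose that $\partial h(\D)\subset S:=\{w\in\C:|\Re w|<M,\ \Im w<M\}$ for some $M>0$. Then there is $\lambda>0$ such that
\[
\lim_{t\to+\infty}\sqrt t\,\big(1-\overline\tau\phi_t(z)\big)=\lambda\qquad(z\in\D).
\]
In particular, every orbit converges orthogonally to $\tau$.
\end{corollary}

\begin{proof}
After adding a constant to $h$ and enlarging $M$, we may assume that $0\notin\Delta:=h(\D)$. Since $\Delta+it\subset\Delta$ for $t\ge0$, the domain $\Delta$ lies in $U:=\C\setminus\{-is:s\ge0\}$, which $\chi(w):=\sqrt{-iw}$ maps conformally onto $\Ha$. The connected set $\C\setminus S$ meets $\Delta$ and misses $\partial\Delta$, so it is contained in $\Delta$. On $S\cap U$ we have $2(\Re\chi(w))^2=|w|+\Im w<3M$. Therefore $\Ha+\sqrt{2M}\subset\chi(\Delta)\subset\Ha$.

The map $\varphi=h^{-1}\circ\chi^{-1}$ sends $\sqrt{t-ih(z)}$ to $\phi_t(z)$, and $\sqrt{t-ih(z)}/\sqrt t\to1$ as $t\to+\infty$. By Proposition \ref{Prop:main}, $\sqrt t\,(1-\overline\sigma\phi_t(z))\to2c$, and this forces $\sigma=\tau$.
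\end{proof}

\end{document}
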